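\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theoremAlph}{Theorem}
\renewcommand{\thetheoremAlph}{\Alph{theoremAlph}}
\newtheorem{corollaryAlph}[theoremAlph]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\ttimes}{\mathbin{\widetilde{\times}}}

\begin{document}

\title{Torus actions of maximal rank on simply-connected manifolds}
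\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify up to diffeomorphism, for every $n\geq5$, the closed, simply-connected $n$-manifolds with an effective action of the torus $T^{n-2}$. They are connected sums of products of two spheres and at most one non-trivial sphere bundle over $S^2$, and they are determined by $n$, by the second Betti number and by whether they are spin. This completes the classification obtained by Orlik--Raymond and Oh in dimensions at most six. More generally, we show that the same list contains every closed, simply-connected $n$-manifold with torsion-free second homology and an almost free action of $T^{n-4}$. As an application, we prove a conjecture of Kakkat, Khuri, Rainone and Weinstein on the topology of stationary black holes.
\end{abstract}

\maketitle

\section{Introduction and main results}

A torus acting smoothly and effectively on a closed, simply-connected manifold of dimension $n\geq4$ has dimension at most $n-2$. The actions that attain this bound, those of cohomogeneity two, have been studied since 1970, when Orlik and Raymond \cite{OR} showed that for $n=4$ the manifold is a connected sum of copies of $S^4$, $\pm\C P^2$ and $S^2\times S^2$. Oh \cite{Oh82,Oh83} settled dimensions $5$ and $6$. In any dimension, the action is encoded by a polygon whose edges carry weights $v_1,\dots,v_m\in\Z^{n-2}$ (see \cite{KMP,Oh83} and Section~\ref{SS:COHOM2}).

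For $n\geq7$, the underlying manifolds have been identified only for special weights. McGavran \cite{Mc79} treated the case $m=n-2$. Galaz-Garc\'ia and Reiser \cite{GR} treated the actions for which a subtorus of dimension $n-6$ acts freely, and left open whether any other manifolds occur. There are actions for which not even a circle acts freely \cite[Remark 6.9]{GR}. In this article, we solve the classification problem in all dimensions.

Let $S^2\ttimes S^{n-2}$ be the non-trivial linear $S^{n-2}$-bundle over $S^2$. As in \cite{GR}, a manifold $M$ of dimension $n\geq5$ is \emph{of the form \eqref{EQ:STAR}} if
\begin{equation}\label{EQ:STAR}
M\cong S^n\# B_1\#\dots\# B_l,\qquad B_i=S^{p_i}\times S^{n-p_i}\ \ (2\leq p_i\leq n-2)\quad\text{or}\quad B_i=S^2\ttimes S^{n-2}.\tag{$*$}
\end{equation}
We say that $M$ \emph{satisfies \eqref{EQ:DAG}} if it is of the form \eqref{EQ:STAR} and
\begin{equation}\label{EQ:DAG}
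b_i(M)=(i-2)\binom{n-4}{i-1}+b_2(M)\binom{n-4}{i-2}+(n-2-i)\binom{n-4}{i-3}\quad\text{for }2\leq i\leq n-2.\tag{$\dagger$}
\end{equation}
Such a manifold is determined up to diffeomorphism by $n$, by $b_2(M)$ and by whether it is spin.

\begin{theoremAlph}\label{T:A}
A closed, simply-connected manifold $M$ of dimension $n\geq5$ admits an effective action of $T^{n-2}$ if and only if it satisfies \eqref{EQ:DAG}. If the action has weights $v_1,\dots,v_m$, then $b_2(M)=m-n+2$, and $M$ is spin if and only if some homomorphism $\Z^{n-2}\to\Z/2$ maps every $v_i$ to $1$.
\end{theoremAlph}

For example, in dimensions $7$ and $8$ the manifolds are
\[
\#_b(S^2\times S^5)\#_{3b+5}(S^3\times S^4)\quad\text{and}\quad \#_b(S^2\times S^6)\#_{4b+9}(S^3\times S^5)\#_{3b+8}(S^4\times S^4),\qquad b\geq0,
\]
together with those in which one summand $S^2\times S^{n-2}$ is replaced by $S^2\ttimes S^{n-2}$.

An action is \emph{almost free} if all its isotropy groups are finite. In a cohomogeneity-two action, a generic subtorus of dimension $n-4$ acts almost freely. We derive Theorem~\ref{T:A} from the following result, which requires no further symmetry.

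\begin{theoremAlph}\label{T:B}
Let $M$ be a closed, simply-connected manifold of dimension $n\geq5$ with an effective, almost free action of $T^{n-4}$. If $H_2(M;\Z)$ is torsion-free, then $M$ satisfies \eqref{EQ:DAG}.
\end{theoremAlph}

For free actions this is \cite[Theorem F]{GR}, to which we will reduce the general case. For $n=5$ it follows from the classification of Smale and Barden \cite{Sm5,Ba}. Koll\'ar \cite{Ko} determined which $5$-manifolds with torsion in $H_2$ admit an almost free circle action. Torsion occurs in every dimension (see Remark~\ref{R:TORSION}), and we do not classify the manifolds that have it.

\begin{corollaryAlph}\label{C:C}
For a closed, simply-connected manifold $M$ of dimension $n\geq5$, the following are equivalent:
\begin{enumerate}
\item $M$ admits an effective action of $T^{n-2}$;
\item $H_2(M;\Z)$ is torsion-free and $M$ admits an almost free action of $T^{n-4}$;
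\item $M$ admits a free action of $T^{n-4}$;
\item $M$ satisfies \eqref{EQ:DAG}.
\end{enumerate}
\end{corollaryAlph}

Cohomogeneity-two torus actions also arise on Cauchy surfaces of stationary black holes. Kakkat, Khuri, Rainone and Weinstein \cite[Section 2]{KKRW} conjectured the following statement, refining a conjecture of Hollands and Ishibashi \cite{HI}. They obtained results towards it in spacetime dimensions less than $8$. We refer to their article for the terminology.

\begin{corollaryAlph}\label{C:D}
Let $\R\times V^{l+2}$, $l\geq2$, be the domain of outer communication of an orientable, well-behaved, asymptotically Kaluza--Klein, stationary $l$-axisymmetric spacetime satisfying the null energy condition. If $V$ is spin, then the horizons can be filled in and the asymptotic end capped off so that the resulting closed manifold is a connected sum of products $S^i\times S^{l+2-i}$, $2\leq i\leq l$.
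\end{corollaryAlph}

To prove Theorem~\ref{T:B}, we remove the non-free orbits by a sequence of equivariant surgeries along orbits and their inverses. The surgery in question was used for cohomogeneity-two actions by McGavran \cite{Mc77}. It takes place along a torus of codimension four, which for large $n$ is far outside the range where homotopic embeddings are isotopic. We show that this torus can nevertheless be isotoped to a standard torus in a disc. The isotopy is not equivariant: it uses characters of the torus to separate the sheets that finite isotropy groups would force to meet. For moment-angle manifolds, the idea of moving an orbit to a standard torus is due to Gitler and L\'opez de Medrano \cite{GL} and Chen, Fan and Wang \cite{CFW}.

It follows that each surgery is a connected sum with an iterated suspension, in the sense of \cite{Du,GR}, of an $S^3$-bundle over $S^2$. We discard these summands by the following cancellation theorem.

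\begin{theoremAlph}\label{T:E}
Let $M$ be a closed, simply-connected manifold of dimension $n\geq5$, and suppose that $N$ and $M\#N$ are of the form \eqref{EQ:STAR}. If $M$ is spin, suppose also that $N$ is spin. Then $M$ is of the form \eqref{EQ:STAR}.
\end{theoremAlph}

The article is structured as follows. Section~\ref{S:PRE} collects facts on suspensions, spin structures and weighted polygons. We prove Theorem~\ref{T:E} in Section~\ref{S:CANCEL} and the isotopy result in Section~\ref{S:UNKNOT}. In Section~\ref{S:AF}, we describe the non-free orbits of an almost free action of cohomogeneity four and show how to remove them. Section~\ref{S:PROOFS} contains the proofs of Theorems~\ref{T:A} and~\ref{T:B} and of Corollaries~\ref{C:C} and~\ref{C:D}.

\section{Preliminaries}\label{S:PRE}

Manifolds and actions are smooth, corners are smoothed without mention, and (co)homology has integer coefficients unless we specify others. For a closed, connected manifold $Q$, we write $Q^\circ$ for the complement of an open disc. Given a codimension-zero embedding $\varphi\colon Y\to M$ of a compact manifold and a compact manifold $Y'$ with $\partial Y'=\partial Y$, we set
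\[
M[\varphi,Y']=(M\setminus\varphi(\inte Y))\cup_{\partial Y}Y'.
\]
By isotopy extension, this manifold depends only on the isotopy class of $\varphi$.

\subsection{Manifolds of the form \eqref{EQ:STAR}}
Each summand in \eqref{EQ:STAR} has an orientation-reversing diffeomorphism, so orientations play no role in connected sums with these manifolds. The polynomial
\[
\PP_M(t)=\sum_{i=2}^{n-2}b_i(M)t^i
\]
is additive under connected sums of $n$-manifolds.

Let $Q$ be a closed, simply-connected manifold of dimension $n\geq5$. For an embedding $\iota\colon S^1\times D^n\to S^{n+1}$, set $Q_\iota=S^{n+1}[\iota,S^1\times Q^\circ]$. According to the framing of $\iota$, this is one of the two suspensions $\Sigma_0Q$ and $\widetilde\Sigma_0Q$ of \cite{Du,GR}.

\begin{theorem}[\cite{GR}]\label{T:GR}
Let $M$ be a closed, simply-connected manifold of dimension $n\geq5$.
\begin{enumerate}
\item If $M$ is not spin, then $M\#(S^2\times S^{n-2})\cong M\#(S^2\ttimes S^{n-2})$.
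\item If $Q=S^p\times S^{n-p}$ with $2\leq p\leq n-2$, then $Q_\iota\cong(S^p\times S^{n-p+1})\#(S^{p+1}\times S^{n-p})$. If $Q=S^2\ttimes S^{n-2}$, then $Q_\iota\cong(S^2\ttimes S^{n-1})\#(S^3\times S^{n-2})$.
\item $M$ admits a free action of $T^{n-4}$ if and only if it satisfies \eqref{EQ:DAG}.
\item If $M$ satisfies \eqref{EQ:DAG}, then it admits an effective action of $T^{n-2}$.
\end{enumerate}
\end{theorem}

These statements are Corollary 4.2, Theorem B, Theorem F and Corollary G of \cite{GR}, respectively. For $n=5$, item (4) is due to Oh \cite{Oh83}.

\begin{lemma}\label{L:SUSP}
If $Q$ is of the form \eqref{EQ:STAR}, then so is $Q_\iota$, and $\PP_{Q_\iota}=(1+t)\PP_Q$.
\end{lemma}

\begin{proof}
If $Q=Q'\#Q''$, then $Q^\circ$ arises from $D^n$ by replacing two disjoint discs with $Q'^\circ$ and $Q''^\circ$. So $Q_\iota$ arises from $S^{n+1}$ by replacing tubular neighborhoods of two disjoint circles. These can be isotoped into disjoint discs, whence $Q_\iota\cong Q'_{\iota'}\#Q''_{\iota''}$ for suitable $\iota'$ and $\iota''$. Now apply Theorem~\ref{T:GR}(2).
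\end{proof}

\subsection{Orbits and spin structures}
For a torus $G$, let $\Lambda_G=\pi_1(G)$. A tuple in $\Lambda_G$ is \emph{unimodular} if it extends to a basis. A primitive element $w\in\Lambda_G$ determines a circle subgroup $T(w)\subseteq G$.

\begin{lemma}\label{L:ORBIT}
Let $O$ be an orbit of a torus $G$ acting on a simply-connected manifold $M$. The image of $H_2(O)\to H_2(M)$ is finite, and it is trivial if $O$ is a free orbit.
\end{lemma}

\begin{proof}
The group $H_2(G)$ is generated by products $T(w)\times T(w')$. The orbit of $T(w')$ bounds a singular disc in $M$, and moving this disc by $T(w)$ shows that the orbit map $G\to M$ vanishes on $H_2$. The map $G\to O$ is surjective in rational homology, and is a diffeomorphism if $O$ is free.
\end{proof}

Suppose that $G$ acts effectively on a connected manifold $V$ with a spin structure. Moving an oriented frame along a loop in $G$ gives a loop of frames. We obtain a homomorphism
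\[
\lambda\colon\Lambda_G\to\Z/2
\]
which vanishes exactly when this loop lifts to a loop in the spin structure. It does not change if we pass to a connected invariant open subset of $V$.

\begin{lemma}\label{L:SPIN}
Let $G$ act effectively on a connected, oriented manifold $V$, and let $F$ be a codimension-two component of the fixed point set of $T(w)$. A spin structure on $V\setminus F$ extends to $V$ if and only if $\lambda(w)=1$.
\end{lemma}

\begin{proof}
It extends if and only if a meridian of $F$, equipped with frames that extend over the normal disc, lifts to a loop. The loop of frames defined by $T(w)$ differs from this one by a full rotation of the normal plane, which generates the fundamental group of the special orthogonal group.
\end{proof}

\subsection{Cohomogeneity-two actions}\label{SS:COHOM2}
Let $T=T^{n-2}$ act effectively on a closed, simply-connected $n$-manifold, $n\geq4$. By \cite{KMP} (see also \cite{Oh83} and \cite[Section 2]{GK}), the orbit space is a polygon and the action is free over its interior. The isotropy group over the $i$-th open edge is a circle $T(v_i)$, and at a vertex it is $T(v_i)\times T(v_{i+1})$. In particular, the pairs $(v_i,v_{i+1})$ are unimodular, with indices taken modulo the number $m$ of edges. Conversely, every cyclic sequence of \emph{weights} $v_1,\dots,v_m\in\Z^{n-2}$ with this property defines a closed, oriented $T$-manifold \cite{Oh83}. The next lemma is standard.

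\begin{lemma}\label{L:POLYGON}
Let $M$ be the manifold with weights $v_1,\dots,v_m$.
\begin{enumerate}
\item $\pi_1(M)\cong\Z^{n-2}/\langle v_1,\dots,v_m\rangle$.
\item If $M$ is simply-connected, then $H_2(M)\cong\Z^{m-n+2}$.
\item $M$ is spin if and only if some homomorphism $\Z^{n-2}\to\Z/2$ maps every $v_i$ to $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Removing the orbits over the vertices, which have codimension four, affects neither $\pi_1$ and $H_2$ nor the vanishing of $w_2$. What remains is the union of the free part $M_0\cong T\times\R^2$ and $m$ connected, cooriented submanifolds of codimension two with meridians $v_1,\dots,v_m$. This gives (1), and an exact sequence
\[
H_2(M_0)\to H_2(M)\to\Z^m\to\Z^{n-2}\to H_1(M).
\]
Item (2) now follows from Lemma~\ref{L:ORBIT}. Changing a spin structure on $M_0$ by a class $c\in H^1(T;\Z/2)$ changes $\lambda$ by $c$, so every homomorphism $\lambda$ occurs. Hence (3) follows from Lemma~\ref{L:SPIN}.
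\end{proof}

We will also use the following version of Euclid's algorithm.

\begin{lemma}\label{L:EUCLID}
The moves $\alpha\mapsto\alpha\pm2\beta$ and $\beta\mapsto\beta\pm2\alpha$ transform any pair $(\alpha,\beta)$ of coprime integers into one with $|\alpha|,|\beta|\leq1$.
\end{lemma}

\begin{proof}
Unless $\alpha\beta=0$ or $|\alpha|=|\beta|$, one of the moves decreases $|\alpha|+|\beta|$.
\end{proof}

\section{Cancellation of products of spheres}\label{S:CANCEL}

In this section, we prove Theorem~\ref{T:E}. We recognize $M$ as the boundary of a thickened wedge of spheres by means of the $h$-cobordism theorem, a method that goes back to Smale \cite{Sm} (cf.\ also \cite{GL}).

\begin{proof}[Proof of Theorem~\ref{T:E}]
We may assume that all summands of $N$ are products. This holds by hypothesis if $M$ is spin, and can be arranged by Theorem~\ref{T:GR}(1) otherwise. Removing the summands one at a time, we see that it suffices to prove the following: if $X=M\#(S^p\times S^{n-p})$ is of the form \eqref{EQ:STAR}, where $2\leq p\leq n/2$, then so is $M$.

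Let $S\subseteq X$ be the sphere $S^p\times\{\mathrm{pt}\}$. Its homology class is primitive, and surgery on $S$ with the product framing yields $M$. Write $X=\partial W$, where $W$ is a boundary connected sum of linear disc bundles over spheres of dimensions between $2$ and $n/2$, all of which are trivial except possibly those over $S^2$.

\emph{Step 1. We can assume that $[S]$ is primitive in $H_p(W)$.}
If $p<n/2$, then $H_p(X)\to H_p(W)$ is an isomorphism by Lefschetz duality. Suppose that $p=n/2$, so $p\geq3$. Let $a_i,b_i$, $1\leq i\leq g$, be the standard basis of $H_p(X)$ given by the summands $S^p\times S^p$. The $a_i$ map to a basis of $H_p(W)$ and the $b_i$ map to zero. Write $[S]=\sum(\alpha_ia_i+\beta_ib_i)$. We need a diffeomorphism of $X$ that makes $\alpha\in\Z^g$ primitive.

By Wall \cite{Wa} and Kreck \cite[Theorem 2]{Kr}, an automorphism of $H_p(\#_g(S^p\times S^p))$ is induced by an orientation-preserving diffeomorphism provided that it preserves the intersection form and, for odd $p$, the function $\sum\alpha_i\beta_i\bmod2$. This diffeomorphism can be chosen to fix a disc, and then it extends to $X$. We can therefore interchange $\alpha_i$ and $\beta_i$ up to sign, apply $(\alpha,\beta)\mapsto(R\alpha,(R^{\top})^{-1}\beta)$ for $R\in\mathrm{GL}(g,\Z)$, and, for odd $p$, apply the moves of Lemma~\ref{L:EUCLID} to $(\alpha_1,\beta_1)$.

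Let $g=1$. For even $p$, the equation $[S]\cdot[S]=0$ gives $\alpha_1\beta_1=0$. For odd $p$, we use Lemma~\ref{L:EUCLID}. In both cases, we obtain $\alpha_1=\pm1$ after an interchange if necessary.

Let $g\geq2$. If $\alpha=0$, we interchange $\alpha$ and $\beta$. Otherwise, we arrange that $\alpha=(\alpha_1,0,\dots,0)$ with $\alpha_1\neq0$, and then that $\beta=(\beta_1,\beta_2,0,\dots,0)$. Without changing $\alpha$, we can replace $\beta_2$ by $\beta_2+c\beta_1$. Let $c$ be the product of the primes that divide $\alpha_1$ but not $\beta_2$. Since $\gcd(\alpha_1,\beta_1,\beta_2)=1$, the new $\beta_2$ is coprime to $\alpha_1$. Interchanging $\alpha_2$ and $\beta_2$ completes Step 1.

\emph{Step 2.} Attach a $(p+1)$-handle to $W$ along $S$ to obtain a simply-connected manifold $W_0$ with boundary $M$. Since $W$ is homotopy equivalent to a wedge of spheres, we can extend $[S]$ to a basis of $\widetilde H_*(W)$ by spherical classes. These have dimension at most $n/2$, so they are represented by disjoint embedded spheres $S_1,\dots,S_l$ in the interior of $W$. Their classes form a basis of $\widetilde H_*(W_0)$.

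The bundle $TW$ is stably isomorphic to a complex line bundle, because this is true over each sphere of the wedge. Hence it is stably trivial over $S_i$ if $\dim S_i>2$. The normal bundle of such an $S_i$ has rank greater than $\dim S_i$, and is therefore trivial. Join closed tubular neighborhoods of the $S_i$ by thickened arcs to form their boundary connected sum $W_1\subseteq\inte W_0$ (a disc if $l=0$). Then $\partial W_1$ is of the form \eqref{EQ:STAR}.

The cobordism $C=W_0\setminus\inte W_1$ from $\partial W_1$ to $M$ is simply-connected by van Kampen's theorem, and $H_*(C,\partial W_1)\cong H_*(W_0,W_1)=0$. Thus $C$ is a simply-connected $h$-cobordism of dimension $n+1\geq6$, and $M\cong\partial W_1$ by \cite{Sm}.
\end{proof}

\section{Unknotting invariant tori}\label{S:UNKNOT}

In this section, $A$ denotes a torus, possibly trivial, acting effectively and almost freely on a closed, connected, oriented manifold $M$.

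\begin{definition}
The action is \emph{even} if, for every subgroup $H\subseteq A$, all components of the fixed point set $M^H$ have even codimension and those of codimension two are orientable.
\end{definition}

The restriction of an even action to a subtorus is even. An \emph{$A$-tube} is an equivariant codimension-zero embedding $\varphi\colon A\times X\times D^d\to M$, where $X$ is a closed manifold and $A$ acts on the first factor. Its \emph{core} is the map $\varphi(1,\cdot,0)\colon X\to M$. We omit $X$ if it is a point. Every free orbit is the center of an $A$-tube of this last kind.

\begin{proposition}\label{P:UNKNOT}
Suppose that the action is even. Let $X=T^e$ with $e\in\{1,2\}$, let $d\geq4$, and let $\varphi\colon A\times X\times D^d\to M$ be an $A$-tube with null-homotopic core. Let $\psi\colon A\times D^{e+d}\to M$ be an $A$-tube and let $\kappa\colon X\to\inte D^{e+d}$ be an embedding. Then $\kappa$ extends to an embedding $\iota\colon X\times D^d\to\inte D^{e+d}$ such that $\varphi$ is isotopic to $\psi\circ(\id_A\times\iota)$.
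\end{proposition}

\begin{proof}
We shrink $D^d$ whenever convenient, which changes $\varphi$ only by an isotopy. Fix an invariant metric and let $\mathcal O\subseteq TM$ be the trivial subbundle tangent to the orbits. Then $TM/\mathcal O$ has rank $e+d$.

Let $F$ be the set of points $y\in M$ at which $M^{A_y}$ has codimension two. It is an invariant, orientable submanifold of codimension two, along which the isotropy group is cyclic and locally constant. The set $F'$ of all other points with non-trivial isotropy lies in finitely many submanifolds of codimension at least four. Let $q$ be the equivariant projection of an invariant tubular neighborhood of $F$ onto $F$.

\emph{Step 1. A generic homotopy.} Let $f_0$ be the core of $\varphi$ and let $f_1=\psi(1,\kappa(\cdot))$. Choose a homotopy $f\colon X\times[0,1]\to M$, $(x,s)\mapsto f_s(x)$, from $f_0$ to $f_1$ that is stationary near both ends. We can achieve the following:
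\begin{enumerate}
\item[(a)] $f$ misses $F'$ and is transverse to $F$. Thus $C=f^{-1}(F)$ is a closed submanifold of $X\times(0,1)$ of dimension $e-1$.
\item[(b)] $df_s\colon T_xX\to TM/\mathcal O$ is injective for all $(x,s)$.
\item[(c)] $dq\circ df_s\colon T_xX\to TF/\mathcal O$ is injective for all $(x,s)\in C$.
\item[(d)] $f_s(x')\notin A\cdot f_s(x)$ for all $s$ and all $x\neq x'$.
\end{enumerate}
These conditions hold near $s=0,1$, and we apply jet and multijet transversality \cite[Chapter II, \S4]{GG} elsewhere. Condition (a) is generic since $e+1<4$. The $1$-jets violating (b) have codimension $d+1$, and those violating (c) have codimension $2+(d-1)$. Both numbers exceed $e+1$. Finally, the pairs $(y,ay)$ form an immersed submanifold of $M\times M$ of codimension $e+d$, and $e+d>2e+1$. This gives (d).

By (b), the maps $(a,x)\mapsto af_s(x)$ are immersions. The framing given by $\varphi$ extends to a trivialization of the bundle $f^*TM/(\mathcal O\oplus df_s(TX))$ over $X\times[0,1]$. Using the exponential map, we obtain a smooth family of equivariant local diffeomorphisms
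\[
\Phi_s\colon A\times X\times D^d\to M,\qquad\Phi_0=\varphi,\qquad\Phi_s(a,x,0)=af_s(x).
\]
By (a) and (d), the only double points of $\Phi_s(\cdot,\cdot,0)$ are the pairs $(a,x)$, $(ag,x)$ with $(x,s)\in C$ and $1\neq g\in A_{f_s(x)}$.

\emph{Step 2. The perturbation.} By (c), the quotient
\[
E=f^*TF\big/\big(\mathcal O\oplus dq\,df_s(TX)\big)
\]
is a vector bundle of rank $d-2\geq2$ over $C$. It is orientable because $F$ is, and hence trivial because $\dim C\leq1$. As $q\circ\Phi_s$ is a submersion, its derivative at $(1,x,0)$ in the directions of $D^d$ is a surjection $\R^d\to E_{(x,s)}$. We can therefore choose real-linear maps $\xi(x,s)\colon\C\to\R^d$, depending smoothly on $(x,s)\in C$, whose composition with this surjection is injective. Extend $\xi$ smoothly to $X\times[0,1]$, with support in disjoint neighborhoods $U_i\subseteq X\times(0,1)$ of the components $C_i$ of $C$.

Along $f(C_i)$, the isotropy group is a fixed cyclic group $\Gamma_i$. A faithful character of $\Gamma_i$ extends to a character $\chi_i\colon A\to S^1\subseteq\C$. Set $\eta_s(a,x)=\xi(x,s)\chi_i(a)$ for $(x,s)\in U_i$, and $\eta_s(a,x)=0$ elsewhere. For small $\varepsilon>0$ and small $y\in D^d$, define
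\[
\Phi_s^\varepsilon(a,x,y)=\Phi_s\big(a,x,y+\varepsilon\eta_s(a,x)\big).
\]
These maps are local diffeomorphisms, and they agree with $\Phi_s$ for $s=0,1$.

\emph{Step 3. For small $\varepsilon>0$, all the maps $\Phi^\varepsilon_s(\cdot,\cdot,0)$ are injective.}
Otherwise, there are $\varepsilon_\nu\to0$, $s_\nu\to s$ and points $(a_\nu,x_\nu)\neq(a'_\nu,x'_\nu)$ with the same image under $\Phi^{\varepsilon_\nu}_{s_\nu}(\cdot,\cdot,0)$. We may assume that they converge to $(a,x)$ and $(a',x')$. The limits are distinct, since $(s,a,x,y)\mapsto(s,\Phi_s(a,x,y))$ is locally injective. By Step 1, we have $x'=x$, $(x,s)\in C_i$ and $a'=ag$ for some $i$ and some $1\neq g\in\Gamma_i$.

Consider the map
\[
\Theta(\sigma,b,z,\zeta)=\big(\sigma,\,q\,\Phi_\sigma(b,z,\xi(z,\sigma)\zeta)\big),
\]
defined for $b\in A$ and $(\sigma,z,\zeta)\in[0,1]\times X\times\C$ near $(s,x,0)$. By (c) and the choice of $\xi$, it is an immersion at $(s,a,x,0)$, and hence injective near this point. It is invariant under $b\mapsto bg$, because $g$ fixes $F$ pointwise near the orbit of $f_s(x)$. Thus, for large $\nu$,
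\[
\Theta\big(s_\nu,a_\nu,x_\nu,\varepsilon_\nu\chi_i(a_\nu)\big)=\Theta\big(s_\nu,a'_\nu g^{-1},x'_\nu,\varepsilon_\nu\chi_i(a'_\nu)\big),
\]
and both arguments converge to $(s,a,x,0)$. It follows that $a_\nu'=a_\nu g$ and $\chi_i(a'_\nu)=\chi_i(a_\nu)$ for large $\nu$. So $\chi_i(g)=1$, contradicting the choice of $\chi_i$.

\emph{Step 4.} Fix $\varepsilon$ as in Step 3. By compactness, the $\Phi^\varepsilon_s$ are embeddings after shrinking $D^d$. Hence $\varphi$ is isotopic to the $A$-tube $\Phi_1$ with core $f_1$. After shrinking once more,
\[
\psi^{-1}\Phi_1(a,x,y)=\big(a\,h(x,y),\iota(x,y)\big),
\]
where $\iota$ is an embedding extending $\kappa$ and $h\colon X\times D^d\to A$ satisfies $h(x,0)=1$. Replacing $h(x,y)$ by $h(x,\tau y)$, with $\tau$ decreasing from $1$ to $0$, completes the isotopy.
\end{proof}

We can now identify the effect of surgery along an $A$-tube.

\begin{theorem}\label{T:SURGERY}
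Suppose that $M$ is simply-connected, that the action is even, and that $\dim A=j$.
\begin{enumerate}
\item Let $\psi\colon A\times D^d\to M$ be an $A$-tube with $d\geq5$, and let $Q^d$ be of the form \eqref{EQ:STAR}. Then $M[\psi,A\times Q^\circ]\cong M\#N$, where $N$ is of the form \eqref{EQ:STAR} and $\PP_N=(1+t)^j\PP_Q$.
\item Let $\varphi\colon A\times S^1\times S^1\times D^4\to M$ be an $A$-tube whose core torus is null-homologous. Then $M[\varphi,A\times S^1\times D^2\times S^3]\cong M\#N$, where $N$ is of the form \eqref{EQ:STAR} and $\PP_N=t^2(1+t)^{j+2}$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) We use induction on $j$. For $j=0$, take $N=Q$. For $j>0$, write $A=A'\times S^1$ and view $\psi$ as an $A'$-tube with core $S^1$. By Proposition~\ref{P:UNKNOT}, it is isotopic to $\psi'\circ(\id_{A'}\times\iota)$ for an $A'$-tube $\psi'\colon A'\times D^{d+1}\to M$ and an embedding $\iota\colon S^1\times D^d\to\inte D^{d+1}\subseteq S^{d+1}$. Hence
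\[
M[\psi,A\times Q^\circ]\cong M[\psi',A'\times(Q_\iota)^\circ],
\]
and the claim follows from Lemma~\ref{L:SUSP} and the induction hypothesis.

(2) Since $M$ is simply-connected, a null-homologous map $T^2\to M$ is null-homotopic. Let $\iota_1\colon S^1\times D^5\to\inte D^6$ be any embedding, and define $\iota_2\colon S^1\times D^4\to\inte D^5\subseteq\C\times\R^3$ by
\[
\iota_2(x,y)=\tfrac14\big((2+y_1)x,\,y'\big),\qquad y=(y_1,y')\in\R\times\R^3.
\]
Apply Proposition~\ref{P:UNKNOT} to $\kappa(x_1,x_2)=\iota_1(x_1,\iota_2(x_2,0))$. By uniqueness of tubular neighborhoods, we can assume that
\[
\iota(x_1,x_2,y)=\iota_1\big(x_1,\iota_2(x_2,\rho(x_1,x_2)y)\big)
\]
for a map $\rho\colon T^2\to\mathrm O(4)$. As $\pi_2(\SO(4))=0$ and $\pi_1(\SO(3))\to\pi_1(\SO(4))$ is onto, we can also assume that $\rho(x_1,x_2)=\rho_1(x_1)\rho_2(x_2)$, where $\rho_1$ takes values in the group $\SO(3)$ acting on $y'$. The embedding $\iota_2$ is $\SO(3)$-equivariant. We may thus absorb $\rho_1$ into $\iota_1$ and $\rho_2$ into $\iota_2$, so that $\iota=\iota_1\circ(\id_{S^1}\times\iota_2)$.

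The manifold $Q=S^5[\iota_2,D^2\times S^3]$ is a linear $S^3$-bundle over $S^2$, and
\[
M[\varphi,A\times S^1\times D^2\times S^3]\cong M[\psi,A\times(Q_{\iota_1})^\circ].
\]
By Lemma~\ref{L:SUSP}, $Q_{\iota_1}$ is of the form \eqref{EQ:STAR} with polynomial $t^2(1+t)^2$. Now apply (1).
\end{proof}

\section{Almost free actions of cohomogeneity four}\label{S:AF}

Throughout this section, $T=T^k$, $k\geq2$, acts effectively and almost freely on a closed, simply-connected manifold $M$ of dimension $n=k+4$.

\subsection{The non-free orbits}
A \emph{branch component} is a codimension-two component $L$ of the fixed point set of a subgroup of $T$. There are finitely many, and each is $T$-invariant. The subgroup $\Gamma_L$ fixing $L$ pointwise is finite, cyclic and non-trivial.

Let $O$ be an orbit with isotropy group $\Gamma$. A \emph{chart} at $O$ is an equivariant identification of a closed tubular neighborhood of $O$ with $T\times_\Gamma D^4$, where $\Gamma$ acts on $D^4\subseteq\C^2$ through an embedding into the diagonal torus $T^2$. We also allow $D^2\times D^2$ in place of $D^4$.

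The last part of the next proof is modeled on Koll\'ar's computation for $k=1$ in \cite{Ko}.

\begin{proposition}\label{P:STRUCTURE}
Suppose that $H_2(M)$ is torsion-free. Then every orbit has a chart, $L/T$ is a $2$-sphere for every branch component $L$, and the action is even.
\end{proposition}

\begin{proof}
Let $M_T=\mathrm ET\times_TM$. The quotient $B=M/T$ is a closed, oriented $4$-orbifold, so $H^4(B)\cong\Z$, and $H^*(M_T;\Q)\cong H^*(B;\Q)$ satisfies Poincar\'e duality. As $M_T$ is simply-connected, $H^3(M_T)$ is finite. Since $H^1(M)=0$, the Serre spectral sequence of $M\to M_T\to\mathrm BT$ embeds $H^3(M_T)$ into $H^3(M)$. The latter is torsion-free by the universal coefficient theorem. Hence
\begin{equation}\label{EQ:H3}
H^3(M_T)=0.
\end{equation}

The slice representation of an isotropy group $\Gamma$ is faithful, oriented and four-dimensional. If it is not a sum of two oriented planes, then it is a sum of four distinct real characters $\epsilon_1,\dots,\epsilon_4\in H^1(\mathrm B\Gamma;\Z/2)$ with sum zero. In that case, $\Gamma$ is an elementary abelian $2$-group, and the representation has
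\[
w_3=(\epsilon_1+\epsilon_2)(\epsilon_1+\epsilon_3)(\epsilon_2+\epsilon_3)\neq0
\]
in the polynomial ring $H^*(\mathrm B\Gamma;\Z/2)$. However, this class is the restriction of $w_3$ of the oriented bundle $\mathrm ET\times_TTM$ over $M_T$, which is the reduction of an integral class and vanishes by \eqref{EQ:H3}. So charts exist, and all fixed point sets have even codimension.

The charts show that each $L/T$ is a closed surface. They also show that at most two branch components $L,L'$ pass through a point, that then $\Gamma_L\cap\Gamma_{L'}=1$, and that for all but finitely many non-free orbits there is exactly one branch component $L$ containing the orbit and the isotropy group is $\Gamma_L$.

Consider the Leray spectral sequence $E_2^{a,b}=H^a(B;\mathcal H^b)$ of $M_T\to B$. At an orbit with isotropy group $\Gamma$, the stalk of $\mathcal H^b$ is $H^b(\mathrm B\Gamma)$. Thus $\mathcal H^0=\Z$ and $\mathcal H^1=0$, and the stalks of $\mathcal H^2$ are the character groups $\widehat\Gamma$. The torsion group $E_2^{1,2}$ receives no differentials, and its only possible non-zero differential has target $H^4(B)\cong\Z$. It therefore survives, and \eqref{EQ:H3} gives $H^1(B;\mathcal H^2)=0$.

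Restriction of characters maps $\mathcal H^2$ to the direct sum of the constant sheaves $\widehat\Gamma_L$ on the surfaces $L/T$. By the description of the charts, this map is surjective and its kernel has finite support. It follows that $H^1(L/T;\widehat\Gamma_L)=0$ for every $L$.

If $|\Gamma_L|=2$, this forces $L/T$ to be a sphere. If $|\Gamma_L|\geq3$, the action of $\Gamma_L$ orients the normal bundle of $L$. Then $L/T$ is orientable, and is again a sphere. Away from finitely many orbits, which have codimension two in $L$, the map $L\to L/T$ is a principal torus bundle. Hence $L$ is orientable in all cases, and the action is even.
\end{proof}

\subsection{Cuts}
Fix a chart $T\times_\Gamma D^4$ at an orbit $O$. The torus $G=(T\times T^2)/\Gamma$, with $\Gamma$ embedded antidiagonally, has dimension $k+2$ and contains $T$ and $T^2$. It acts effectively on the chart, which we can write as $G\times_{T^2}D^4$. Let $v_1,v_2\in\Lambda_G$ be the classes of the two factors of $T^2$, and let
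\[
\pi\colon\Lambda_G\to\Lambda_G/\Lambda_T\cong\Z^2
\]
be the projection. If $(v,v')$ is a unimodular pair in $\Lambda_G$, then $T\cap T(v)T(v')$ is finite if and only if $\pi v$ and $\pi v'$ are linearly independent. In that case,
\begin{equation}\label{EQ:ORDERS}
|T\cap T(v)T(v')|=|\det(\pi v,\pi v')|,\qquad|T\cap T(v)|=\text{divisibility of }\pi v.
\end{equation}
In particular, $|\Gamma|=|\det(\pi v_1,\pi v_2)|$. If $M$ is spin, the action of $G$ on the chart defines $\lambda\colon\Lambda_G\to\Z/2$, and $\lambda(v_1)=\lambda(v_2)=1$ by Lemma~\ref{L:SPIN}.

Let $w\in\Lambda_G$ be such that $(v_1,v_2,w)$ is unimodular. A splitting $G=G'\times T(w)\times T^2$ identifies the chart with $G'\times S^1\times D^4$. The \emph{cut} $M_w$ is obtained from $M$ by replacing the chart with
\[
G'\times D^2\times S^3=G\times_{T(w)\times T^2}(D^2\times S^3).
\]
The right-hand side shows that $M_w$ does not depend on $G'$ and that the action of $T$ extends to $M_w$. The non-trivial isotropy groups of $G$ on the new piece are
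\begin{equation}\label{EQ:ISOTROPY}
T(v_1),\quad T(v_2),\quad T(w),\quad T(v_1)T(w),\quad T(v_2)T(w).
\end{equation}

\begin{proposition}\label{P:CUT}
Suppose that the action is even, that $H_2(O)\to H_2(M)$ is zero, and that $\Z^2/\langle\pi v_1,\pi v_2,\pi w\rangle$ is cyclic. Then $M_w\cong M\#N$, where $N$ is of the form \eqref{EQ:STAR} and $\PP_N=t^2(1+t)^k$.
\end{proposition}

\begin{proof}
The lattice $\Lambda_G/\langle v_1,v_2,w\rangle$ has rank $k-1$, and its quotient by the image of $\Lambda_T$ is cyclic. By the Smith normal form, it has a basis whose first $k-2$ elements lie in the image of $\Lambda_T$. Lifting this basis, we can choose $G'=A\times S^1$ with $A$ a subtorus of $T$ of dimension $k-2$. The chart is then an $A$-tube $A\times S^1\times S^1\times D^4\to M$ whose core lies in $O$, and Theorem~\ref{T:SURGERY}(2) applies.
\end{proof}

\begin{definition}
A cut is \emph{admissible} if $\pi w$ is primitive and, in case $M$ is spin, $\lambda(w)=1$. An admissible cut is \emph{regular} if $\pi w$ is linearly independent of $\pi v_1$ and of $\pi v_2$.
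\end{definition}

\begin{corollary}\label{C:CUT}
Suppose that $H_2(M)$ is torsion-free, and let $M_w$ be an admissible cut.
\begin{enumerate}
\item $M_w$ is simply-connected and $H_2(M_w)$ is torsion-free.
\item If $M_w$ satisfies \eqref{EQ:DAG}, then so does $M$.
\item If the cut is regular, then $T$ acts almost freely on $M_w$, and the branch components of $M_w$ correspond bijectively to those of $M$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Lemma~\ref{L:ORBIT} and Propositions~\ref{P:STRUCTURE} and~\ref{P:CUT}, we have $M_w\cong M\#N$, which gives (1). If $M$ is spin, then its spin structure extends from $M\setminus O\cong M_w\setminus(G'\times\{0\}\times S^3)$ to $M_w$ by Lemma~\ref{L:SPIN}, so $N$ is spin. Thus Theorem~\ref{T:E} applies. Moreover, $b_i(N)=\binom{n-4}{i-2}$, so the equations in \eqref{EQ:DAG} hold for $M$ if and only if they hold for $M\#N$. This proves (2).

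The action in (3) is almost free by \eqref{EQ:ISOTROPY}. Since $T\cap T(w)=1$, no new branch component appears. A branch component through $O$ has a piece $G'\times S^1\times D^2$ replaced by $G'\times D^2\times S^1$, and remains connected.
\end{proof}

\begin{lemma}\label{L:EXIST}
Let $y\in\Z^2$ be primitive with $y\not\equiv\pi v_1\bmod2$. If $M$ is spin and $\lambda$ vanishes on $\Lambda_T$, suppose also that the induced homomorphism on $\Z^2$ maps $y$ to $1$. Then there is an admissible cut with $\pi w=y$.

In particular, if $(e_1,e_2)$ is a basis of $\Z^2$ with $\pi v_1\in\Z e_1$, then such a cut exists for $y=e_2+je_1$, either for all even $j$ or for all odd $j$.
\end{lemma}

\begin{proof}
Let $p$ be a prime. Modulo $p$, the set $\pi^{-1}(y)$ is an affine subspace of dimension $k\geq2$ that does not contain $0$. It therefore contains a vector outside the plane spanned by $v_1$ and $v_2$.

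If $M$ is spin and $p=2$, we can choose this vector with $\lambda=1$. Indeed, by our assumption the affine subspace contains at least $2^{k-1}\geq2$ vectors with $\lambda=1$. The only vectors of the plane with $\lambda=1$ are $v_1$ and $v_2$, and $v_1$ is not in the affine subspace.

Let $K=2|\Gamma|$. By the Chinese remainder theorem, some $w_0\in\pi^{-1}(y)$ reduces to such a vector modulo every prime dividing $K$. In a suitable basis of $\Lambda_G/\langle v_1,v_2\rangle\cong\Z^k$, its image is $(c,0,\dots,0)$ with $c$ coprime to $K$. The image of $\Lambda_T$ in this lattice has index $|\Gamma|$, so the image of $2\Lambda_T$ contains $K\Z^k$. Hence some $w\in w_0+2\Lambda_T$ maps to the primitive vector $(c,K,0,\dots,0)$. This $w$ is as required.

For the last statement, note that $e_2+je_1\not\equiv\pi v_1\bmod2$. If $\lambda$ descends to $\Z^2$, then $\lambda(v_1)=1$ implies $\lambda(e_1)=1$, so the condition on $y$ only fixes the parity of $j$.
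\end{proof}

\subsection{Removing the non-free orbits}
We first remove the branch components. The operation we use is analogous to a logarithmic transformation, and its expression through a common surgery parallels the round handle argument of Baykur and Sunukjian \cite{BS}.

\begin{proposition}\label{P:REMOVE}
Suppose that $H_2(M)$ is torsion-free and that the action has a branch component. Then there is a closed, simply-connected $n$-manifold $M''$ with torsion-free $H_2$ and an effective, almost free $T$-action with one branch component fewer, such that $M$ satisfies \eqref{EQ:DAG} if $M''$ does.
\end{proposition}

\begin{proof}
By Corollary~\ref{C:CUT}, we may replace $M$ by a regular cut at any time. Fix a branch component $L$ and let $r=|\Gamma_L|$.

\emph{Step 1. We can assume that all points of $L$ have isotropy group $\Gamma_L$.}
Only finitely many orbits in $L$ have larger isotropy. Choose a chart at one of them in which $L$ is the fixed point set of $T(v_1)$. By \eqref{EQ:ORDERS}, $\pi v_1=re_1$ for a basis $(e_1,e_2)$ of $\Z^2$. Lemma~\ref{L:EXIST} gives a regular cut with $\pi w=e_2+je_1$, since only one value of $j$ can make this vector parallel to $\pi v_2$. As $|\det(\pi v_1,\pi w)|=r$, all new points of $L$ have isotropy group $\Gamma_L$. Repeating this proves the claim.

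\emph{Step 2. A second filling.} The normal bundle of $L$ is orientable, so it is an equivariant Hermitian line bundle. Let $P$ be its unit circle bundle. The actions of $T$ and of the scalars combine to a free action of the torus $H=(T\times S^1)/\Gamma_L$ on $P$. Its quotient is $L/T\cong S^2$ by Proposition~\ref{P:STRUCTURE}. Let $v\in\Lambda_H$ be the class of the scalar circle, and identify $\Lambda_H/\Lambda_T$ with $\Z$ so that $v$ maps to $r$. For primitive $u\in\Lambda_H$, set
\[
E_u=P\times_{T(u)}D^2.
\]
This manifold fibers over $S^2$ and has boundary $P$. We identify $E_v$ with a closed tubular neighborhood of $L$.

Write $S^2=D_+\cup D_-$ as a union of two hemispheres, and trivialize $P$ over each. Then $E_v|_{D_+}$ is a chart with $G=H\times\SO(2)$, where $v_1$ is the rotation of $D_+$ and $v_2=v$. In $\Z^2=\Lambda_H/\Lambda_T\oplus\Z v_1$, we have $\pi v_1=(0,1)$ and $\pi v=(r,0)$. If $M$ is spin and $\lambda$ descends to $\Z^2$, then $\lambda(v)=1$ implies $\lambda(1,0)=1$. So Lemma~\ref{L:EXIST} gives an admissible cut $M_u$ in this chart with $\pi u=(1,0)$. Thus $u\in\Lambda_H$, the pair $(u,v)$ is unimodular, and $H=T\times T(u)$. Define
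\[
M''=(M\setminus\inte E_v)\cup_PE_u.
\]
The torus $T$ acts freely on $E_u$. Hence its action on $M''$ is almost free and even, and has one branch component fewer than the action on $M$.

\emph{Step 3. We can assume that $M''$ is simply-connected.}
The element $z=v-ru$ is primitive and lies in $\Lambda_T$. Choose a chart at a free orbit, disjoint from $E_v$. Its lattice is $\Lambda_T\oplus\Z v_1'\oplus\Z v_2'$. For $c\in\{1,2\}$, put $w=z+v_1'+cv_2'$. Then $\pi w=(1,c)$, and at least one choice of $c$ gives a regular cut. The orbits of $T(w)$, $T(v_1')$ and $T(v_2')$ are null-homotopic in the new piece, and hence so are those of $T(z)$. This cut changes neither $E_v$ nor, in the spin case, the spin structure on it, so $u$ remains admissible. We can therefore assume that the orbits of $T(z)$ are null-homotopic in $M\setminus\inte E_v$.

Since $M$ is simply-connected, $\pi_1(M\setminus\inte E_v)$ is normally generated by the meridian of $L$, which is the orbit of $v=ru+z$ in $P$. The map $\pi_1(P)\to\pi_1(E_u)$ is onto and kills $u$. By van Kampen's theorem, $\pi_1(M'')=1$.

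\emph{Step 4. The manifolds $M$ and $M''$ have a common cut.}
Write $H=H'\times T(u)\times T(v)$, and let $D_u^2$ and $D_v^2$ be the discs rotated by $T(u)$ and $T(v)$. Put $Z=P\times_{T(u)\times T(v)}(D_u^2\times D_v^2)$, so that $\partial Z=E_u\cup_PE_v$. The cut $M_u$ replaces $E_v|_{D_+}=H'\times S^1_u\times D^2_v\times D_+$ by
\[
H'\times D_u^2\times\partial(D_v^2\times D_+)=E_u|_{D_+}\cup Z|_{\partial D_+}.
\]
Hence
\[
M_u=(M\setminus\inte E_v)\cup E_v|_{D_-}\cup Z|_{\partial D_+}\cup E_u|_{D_+}.
\]
This description, including the gluing maps, is symmetric under the exchange of $(u,D_+)$ and $(v,D_-)$. So $M_u$ is also the cut of $M''$ by $v$ in the chart $E_u|_{D_-}$.

The latter chart is centered at a free orbit. By Lemma~\ref{L:ORBIT} and \eqref{EQ:ORDERS}, Proposition~\ref{P:CUT} applies to it. Thus $M_u\cong M''\#N$, with $N$ of the form \eqref{EQ:STAR} and $\PP_N=t^2(1+t)^k$. By Corollary~\ref{C:CUT}(1), $H_2(M_u)$ is torsion-free, and hence so is $H_2(M'')$. If $M''$ satisfies \eqref{EQ:DAG}, then so does $M_u$, and so does $M$ by Corollary~\ref{C:CUT}(2).
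\end{proof}

The remaining non-free orbits are removed by a variant of the Hirzebruch--Jung resolution.

\begin{proposition}\label{P:ISOLATED}
If $H_2(M)$ is torsion-free and there are no branch components, then $M$ satisfies \eqref{EQ:DAG}.
\end{proposition}

\begin{proof}
The charts show that there are only finitely many non-free orbits. We use induction on the sum of $|\Gamma|-1$ over these orbits. If the sum is zero, the action is free and Theorem~\ref{T:GR}(3) applies.

Otherwise, choose a chart at a non-free orbit. As there are no branch components, $\pi v_1$ and $\pi v_2$ are primitive. Write $\pi v_1=e_1$ and $\pi v_2=\alpha e_1+\beta e_2$ in a basis $(e_1,e_2)$ of $\Z^2$. Then $|\beta|=|\Gamma|\geq2$ and $\gcd(\alpha,\beta)=1$. Among the integers $j$ of either parity, there is one with $|j\beta-\alpha|\leq|\beta|$, and coprimality then gives $0<|j\beta-\alpha|<|\beta|$. By Lemma~\ref{L:EXIST}, there is a regular cut with $\pi w=e_2+je_1$ for such a $j$. By \eqref{EQ:ORDERS} and \eqref{EQ:ISOTROPY}, the new piece contains at most one non-free orbit, whose isotropy group has order $|j\beta-\alpha|<|\Gamma|$. The claim follows from Corollary~\ref{C:CUT} and the induction hypothesis.
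\end{proof}

\section{Proof of Theorems \ref{T:A} and \ref{T:B}, and Corollaries \ref{C:C} and \ref{C:D}}\label{S:PROOFS}

\begin{proof}[Proof of Theorem~\ref{T:B}]
For $n=5$, every closed, simply-connected manifold with torsion-free $H_2$ is of the form \eqref{EQ:STAR} by \cite{Sm5,Ba}, and the equations in \eqref{EQ:DAG} only say that $b_2=b_3$. For $n\geq6$, use induction on the number of branch components. Proposition~\ref{P:ISOLATED} is the base case and Proposition~\ref{P:REMOVE} is the induction step.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:A}]
Suppose that $T^{n-2}$ acts effectively on $M$. There are finitely many isotropy groups, each of dimension at most two. Choose a subtorus of dimension $n-4$ whose Lie algebra meets the Lie algebra of each of them trivially. This subtorus acts almost freely. By Lemma~\ref{L:POLYGON}, $H_2(M)$ is torsion-free, so $M$ satisfies \eqref{EQ:DAG} by Theorem~\ref{T:B}. The statements on $b_2(M)$ and on spin structures are part of Lemma~\ref{L:POLYGON}, and the converse is Theorem~\ref{T:GR}(4).
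\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:C}]
Conditions (1) and (3) are equivalent to (4) by Theorems~\ref{T:A} and~\ref{T:GR}(3), and together (3) and (4) imply (2). An almost free action becomes effective after dividing by its finite kernel, so (2) implies (4) by Theorem~\ref{T:B}.
\end{proof}

\begin{remark}\label{R:TORSION}
The hypothesis on $H_2(M)$ in Theorem~\ref{T:B} is needed for every $n\geq5$. By \cite{Ko}, the closed, simply-connected, spin $5$-manifold $Y$ with $H_2(Y)\cong\Z^{n-5}\oplus(\Z/2)^2$ admits an almost free circle action. Let $M\to Y$ be the principal $T^{n-5}$-bundle whose Euler classes form a basis of $H^2(Y)$. Then $M$ is simply-connected and $H_2(M)\cong(\Z/2)^2$. The circle action lifts to $M$ by \cite{HY}, which gives an almost free action of $T^{n-4}$.
\end{remark}

\begin{proof}[Proof of Corollary~\ref{C:D}]
By \cite[Sections 2 and 3]{KKRW}, after the asymptotic end is removed, $V$ is a $T^l$-manifold whose orbit space is a disc. The boundary of the disc consists of weighted arcs as in Section~\ref{SS:COHOM2}, called axis rods, and of gaps corresponding to the horizons and to the end. A fill-in or cap is obtained by inserting into a gap a chain of weighted arcs such that adjacent weights form unimodular pairs.

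By Lemma~\ref{L:SPIN}, the spin structure of $V$ gives a homomorphism $\lambda\colon\Z^l\to\Z/2$ with value $1$ on the weight of every axis rod. It is non-zero, since the end is bounded by axis rods. Call a primitive vector \emph{odd} if $\lambda$ maps it to $1$.

We claim that any two odd vectors $v,v'$ are joined by a chain of odd vectors in which adjacent pairs are unimodular. Choose a direct summand of rank two containing both, and a basis $(v,u)$ of it with $u$ odd. Then $v'=\alpha v+\beta u$, where $\alpha$ and $\beta$ are coprime and $\alpha+\beta$ is odd. Each move in Lemma~\ref{L:EUCLID} amounts to adding twice one basis vector to the other, up to sign. It therefore produces a basis of odd vectors that shares a vector with the previous one. As $\alpha+\beta$ remains odd, the last basis contains $\pm v'$. This proves the claim.

Since $\lambda\neq0$, the lattice $\Z^l$ has a basis of odd vectors. Fill every gap with a chain of odd vectors, and let one of the chains pass through all elements of this basis. By Lemma~\ref{L:POLYGON}, the resulting closed manifold is simply-connected and spin. It is a connected sum of products of spheres by Theorem~\ref{T:A} if $l\geq3$, and by \cite{OR} if $l=2$.
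\end{proof}

\begin{thebibliography}{99}

\bibitem{Ba} D.~Barden, \emph{Simply connected five-manifolds}, Ann. of Math. (2) 82 (1965), 365--385.

\bibitem{BS} R.~\.I.~Baykur and N.~Sunukjian, \emph{Round handles, logarithmic transforms and smooth 4-manifolds}, J. Topol. 6 (2013), 49--63.

\bibitem{CFW} L.~Chen, F.~Fan and X.~Wang, \emph{The topology of the moment-angle manifolds: on a conjecture of S.~Gitler and S.~L\'opez}, arXiv:1406.6756.

\bibitem{Du} H.~Duan, \emph{Circle actions and suspension operations on smooth manifolds}, arXiv preprint (2022).

\bibitem{GK} F.~Galaz-Garc\'ia and M.~Kerin, \emph{Cohomogeneity-two torus actions on non-negatively curved manifolds of low dimension}, Math. Z. 276 (2014), 133--152.

\bibitem{GR} F.~Galaz-Garc\'ia and P.~Reiser, \emph{Free torus actions and twisted suspensions}, Forum Math. Sigma 13 (2025).

\bibitem{GL} S.~Gitler and S.~L\'opez de Medrano, \emph{Intersections of quadrics, moment-angle manifolds and connected sums}, Geom. Topol. 17 (2013), 1497--1534.

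\bibitem{GG} M.~Golubitsky and V.~Guillemin, \emph{Stable mappings and their singularities}, Graduate Texts in Mathematics 14, Springer, 1973.

\bibitem{HY} A.~Hattori and T.~Yoshida, \emph{Lifting compact group actions in fiber bundles}, Japan. J. Math. (N.S.) 2 (1976), 13--25.

\bibitem{HI} S.~Hollands and A.~Ishibashi, \emph{Black hole uniqueness theorems in higher dimensional spacetimes}, Classical Quantum Gravity 29 (2012), 163001.

\bibitem{KKRW} V.~Kakkat, M.~Khuri, J.~Rainone and G.~Weinstein, \emph{The geometry and topology of stationary multi-axisymmetric vacuum black holes in higher dimensions}, Pacific J. Math. 322 (2023), arXiv:2203.08325.

\bibitem{KMP} S.~K.~Kim, D.~McGavran and J.~Pak, \emph{Torus group actions on simply connected manifolds}, Pacific J. Math. 53 (1974), 435--444.

\bibitem{Ko} J.~Koll\'ar, \emph{Circle actions on simply connected 5-manifolds}, Topology 45 (2006), 643--671.

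\bibitem{Kr} M.~Kreck, \emph{Isotopy classes of diffeomorphisms of $(k-1)$-connected almost-parallelizable $2k$-manifolds}, Algebraic topology, Aarhus 1978, Lecture Notes in Math. 763, Springer, 1979, 643--663.

\bibitem{Mc77} D.~McGavran, \emph{$T^n$-actions on simply connected $(n+2)$-manifolds}, Pacific J. Math. 71 (1977), 487--497.

\bibitem{Mc79} D.~McGavran, \emph{Adjacent connected sums and torus actions}, Trans. Amer. Math. Soc. 251 (1979), 235--254.

\bibitem{Oh82} H.~S.~Oh, \emph{6-dimensional manifolds with effective $T^4$-actions}, Topology Appl. 13 (1982), 137--154.

\bibitem{Oh83} H.~S.~Oh, \emph{Toral actions on 5-manifolds}, Trans. Amer. Math. Soc. 278 (1983), 233--252.

\bibitem{OR} P.~Orlik and F.~Raymond, \emph{Actions of the torus on 4-manifolds.~I}, Trans. Amer. Math. Soc. 152 (1970), 531--559.

\bibitem{Sm5} S.~Smale, \emph{On the structure of 5-manifolds}, Ann. of Math. (2) 75 (1962), 38--46.

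\bibitem{Sm} S.~Smale, \emph{On the structure of manifolds}, Amer. J. Math. 84 (1962), 387--399.

\bibitem{Wa} C.~T.~C.~Wall, \emph{Classification problems in differential topology.~II. Diffeomorphisms of handlebodies}, Topology 2 (1963), 263--272.

\end{thebibliography}

\end{document}
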